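\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\z}{\zeta}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\capp}{\operatorname{cap}_p}

\begin{document}
\title{A Short Proof of the Boundary Estimate\\ for Singular Parabolic Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gianazza, Liao and Lukkari bounded the oscillation of solutions to singular parabolic equations of $p$-laplacian type, near a lateral boundary point, by means of a Wiener integral. We give a short, self-contained proof of their theorem in its whole range $\frac{2N}{N+1}<p<2$. It consists of three applications of one energy inequality, and needs neither a comparison principle nor a weak Harnack inequality. In particular, the operator need not be monotone.
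\vskip.2truecm
\noindent{\bf AMS Subject Classification (2020):} Primary 35K67, 35B65; Secondary 35B45, 35K20
\vskip.2truecm
\noindent{\bf Key Words}: Singular parabolic equations, boundary continuity, Wiener integral, $p$-capacity, truncations.
\end{abstract}

\section{Introduction}\label{S:intro}
Given an open set $E\subset\rn$ and $T>0$, write $E_T=E\times(0,T]$ and $S_T=\partial E\times[0,T]$. We study the problem
\begin{equation}\label{Eq:pb}
u_t-\dvg\mathbf A(x,t,u,Du)=0\quad\text{in }E_T,\qquad u=g\quad\text{on }S_T,
\end{equation}
where the measurable field $\mathbf A$ satisfies
\begin{equation}\label{Eq:str}
\mathbf A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\mathbf A(x,t,u,\xi)|\le C_1|\xi|^{p-1}
\end{equation}
with positive constants $C_o$, $C_1$. Our standing hypotheses are
\begin{itemize}
\item {\bf (H1)}: \eqref{Eq:str} holds with $\frac{2N}{N+1}<p<2$;
\item {\bf (H2)}: $g\in L^p(0,T;W^{1,p}(E))\cap C(\overline{E_T})$.
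\end{itemize}
A weak solution to \eqref{Eq:pb} is a function $u\in C(0,T;L^2(E))\cap L^p(0,T;W^{1,p}(E))$ that solves the equation in the sense of distributions, and has $(u-g)(\cdot,t)\in W^{1,p}_o(E)$ for a.e.\ $t$. Initial values will not matter. Suprema, infima and oscillations of $u$ are essential ones.

Let $K_\rho(y)$ be the open cube $y+(-\rho,\rho)^N$, and $K_\rho=K_\rho(0)$. Fix $(x_o,t_o)\in S_T$ and any $c\in(0,1)$. We call $\{p,N,C_o,C_1,c\}$ the data, and $\gm$ stands for positive constants depending only on them. Set
\[
Q_\rho(\om)=K_\rho(x_o)\times\big[t_o-\tfrac c2\om^{2-p}\rho^p,\ t_o+\tfrac c4\om^{2-p}\rho^p\big],
\]
\[
\dl(s)=\frac{\capp(K_s(x_o)\setminus E,K_{\frac32s}(x_o))}{\capp(K_s(x_o),K_{\frac32s}(x_o))},\qquad
W(a,b)=\int_a^b[\dl(s)]^{\frac1{p-1}}\frac{ds}s.
\]
Here $\capp$ is the elliptic $p$-capacity. For a compact subset $F$ of an open set $D$, $\capp(F,D)$ is the infimum of $\int|D\varphi|^pdx$ over Lipschitz functions $\varphi$ with compact support in $D$ and $\varphi\ge1$ on $F$. It is extended to other sets in the usual monotone way. Thus $0\le\dl\le1$, and $\dl$ is invariant under dilations.

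\begin{theorem}\label{Thm:main}
Assume {\bf (H1)}--{\bf (H2)}, and let $u$ be a weak solution to \eqref{Eq:pb}. There is $\gm_o\in(0,1)$, depending only on the data, with the following property. If $r,\om>0$ satisfy $Q_{2r}(\om)\subset\rn\times(0,T]$ and $\osc_{Q_{2r}(\om)\cap E_T}u\le\om$, then for all $0<\rho\le r$
\begin{equation}\label{Eq:main}
\osc_{Q_\rho(\om)\cap E_T}u\le\om\exp\Big\{-\gm_o\int_\rho^r[\dl(s)]^{\frac1{p-1}}\frac{ds}s\Big\}+\osc_{Q_{2r}(\om)\cap S_T}g.
\end{equation}
\end{theorem}

Theorem~1.1 of \cite{GLL} corresponds to one choice of $r$. To state it, take $R_o>0$ with $(t_o-2R_o^p,t_o+R_o^p]\subset(0,T]$, and let
\[
Q_{R_o}=K_{R_o}(x_o)\times(t_o-2R_o^p,t_o+R_o^p],\qquad\om_o=\osc_{Q_{R_o}\cap E_T}u.
\]
We may suppose $0<\om_o<\infty$. For $\alpha\in(0,1]$, $\beta\in(0,\frac12]$ and $0<\rho<\min\{R_o,1\}$, define $r=\exp\{-\beta W(\rho^\alpha,1)\}$ and
\[
\tilde Q_o(\rho)=K_{2r}(x_o)\times\big[t_o-2c\,\om_o^{2-p}(2r)^p,\ t_o+c\,\om_o^{2-p}(2r)^p\big].
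\]
The reference cylinder of \cite[\S~6.4]{GLL} is the one obtained for particular values of $c$, $\alpha$, $\beta$.

\begin{corollary}\label{Cor:GLL}
Under the hypotheses {\bf (H1)}--{\bf (H2)}, if $\tilde Q_o(\rho)\subset Q_{R_o}$, then
\begin{equation}\label{Eq:GLL}
\osc_{Q_\rho(\om_o)\cap E_T}u\le\om_o\exp\Big\{-\frac{\gm_o}2\int_{\rho^\alpha}^1[\dl(s)]^{\frac1{p-1}}\frac{ds}s\Big\}+\osc_{\tilde Q_o(\rho)\cap S_T}g.
\end{equation}
If $\om_o\le1$, the inclusion holds whenever $2r\le R_o$; when $2r>R_o$, \eqref{Eq:GLL} holds with the exponential multiplied by $(2r/R_o)^{\gm_o}$.
\end{corollary}

\begin{remark}
The inclusion is not written in the statement of \cite{GLL}, but the proof there uses it: it normalizes $\om_o\le1$ and starts the iteration inside $Q_{R_o}$. It cannot simply be omitted. Take the $p$-laplacian, $E=K_3\cap\{x_N>0\}$, $x_o=0$, $u=g=x_N$ and $\rho=\frac12R_o$. The left-hand side of \eqref{Eq:GLL} is $\frac12\om_o$, while the right-hand side is $\om_o$ times a fixed positive power of $\rho$, so the inequality fails for small $R_o$. At a Wiener point, that is when $W(0,1)=\infty$, the inclusion holds for all small $\rho$.
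\end{remark}

\subsection{Novelty and Significance}
Estimates like \eqref{Eq:main} go back to Maz'ya \cite{Maz} and to Gariepy and Ziemer \cite{GZ} for elliptic equations of $p$-laplacian type. For singular parabolic equations, the sufficiency of the Wiener condition was obtained by Skrypnik \cite{Skr}; see also \cite{BBGP} for the prototype. The closest work is \cite{GLL}, whose theorem we reprove. Gianazza and Liao \cite{GL} adapted its method to $p\le\frac{2N}{N+1}$, with an exponent larger than $\frac1{p-1}$. Avelin and Parviainen \cite{AP} recently proved a Wiener criterion for the prototype in general space-time domains. The Wiener-type results of \cite{GLL,GL,AP} all rest on comparison.

The proof in \cite{GLL} first bounds the mean value of a super-solution from below, through an $L^1$ Harnack inequality, a gradient estimate and a parabolic capacity. A weak Harnack inequality then makes the bound pointwise. This step requires an auxiliary Dirichlet problem, the comparison principle, an $L^1$--$L^\infty$ estimate and the expansion of positivity. Finally, one iterates over cylinders whose shape changes at each step.

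We quote none of these results. From outside we take only Steklov averaging, basic properties of Sobolev functions, and the three textbook facts listed in Section~\ref{S:energy}. The main new step is Lemma~\ref{Lm:meas}: a short induction on the height of truncation shows that, for a large height $l$, a bound on $\iint\min\{v,l\}$ gives a bound on $\iint v$. This leads directly from capacity to the measure of a level set, {\it at every time}. Since the information holds at every time, the passage to a pointwise bound reduces to a telescoping sum, and cylinders of one fixed shape suffice for all radii.

The result is also somewhat stronger than in \cite{GLL}. The field $\mathbf A$ need not be monotone in $\xi$ or Lipschitz in $u$, one may take $\alpha=1$, and the oscillation of $g$ has coefficient $1$ instead of $2$.

Several ideas are borrowed. Truncating above the boundary data and using the truncation to test the capacity is the scheme of \cite{GZ,GLL}. Lemma~\ref{Lm:trunc} merges, for truncations, the $L^1$ estimate of \cite{DH} (see \cite[Appendix~A]{DGV}) with the energy bound in \cite[Lemma~5.1]{GLL}. Estimating level sets by the energy of truncations is the device of Boccardo and Gallou\"et \cite{BG}; see \cite{GKM} for its use in the singular range. Section~\ref{S:point} reproves a special case of the expansion of positivity \cite{CD}, \cite[Chapter~4]{DGV}. There, Lemma~\ref{Lm:DG} is the usual De Giorgi lemma, the logarithmic test function is in the spirit of \cite{CD}, and the decreasing levels are a discrete substitute for the change of variables in \cite{DGV}.

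Section~\ref{S:energy} contains the energy inequality, Sections~\ref{S:meas} and \ref{S:point} apply it at unit scale, and Section~\ref{S:final} proves Theorem~\ref{Thm:main} and its corollary.

\section{An Energy Inequality up to the Boundary}\label{S:energy}
A {\it cutoff function} is a Lipschitz function $\z:\rn\to[0,1]$ with compact support in $K_2$. It is {\it between $K_a$ and $K_b$} if it equals $1$ on $K_a$, has compact support in $K_b$, and $|D\z|\le2/(b-a)$. Space integrals with no domain indicated are over $K_2$.

Sections~\ref{S:energy}--\ref{S:point} concern the following normalized situation. We are given an open set $\Om\subset K_2$, a number $L\ge1$, and a non-negative function
\[
w\in C([-4,0];L^2(\Om))\cap L^p(-4,0;W^{1,p}(\Om))
\]
that solves weakly $w_t=\dvg\mathbf a$, where $\mathbf a\cdot Dw\ge C_o|Dw|^p$ and $|\mathbf a|\le C_1|Dw|^{p-1}$. We assume that for every cutoff function $\z$
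\begin{equation}\label{Eq:bc}
(L-w(\cdot,t))_+\,\z\in W^{1,p}_o(\Om)\quad\text{for a.e. }t.
\end{equation}
Define
\[
v=\begin{cases}\min\{w,L\}&\text{in }\Om,\\ L&\text{in }K_2\setminus\Om,\end{cases}\qquad
v_l=\min\{v,l\},\qquad
\dl_*=\frac{\capp(K_1\setminus\Om,K_{\frac32})}{\capp(K_1,K_{\frac32})}.
\]
Then $v\in C([-4,0];L^2(K_2))$ and, by \eqref{Eq:bc}, $v\in L^p(-4,0;W^{1,p}_{\rm loc}(K_2))$. No constant below depends on $L$ or $\Om$.

We will use that a function in $W^{1,p}(\Om)$ lying between $0$ and a function of $W^{1,p}_o(\Om)$ belongs to $W^{1,p}_o(\Om)$ \cite[Lemma~1.25]{HKM}. We also need the following facts; see \cite[Chapter~I]{DB}.
\begin{itemize}
\item[(S)] If $m\in\{1,2\}$, $I$ is an interval, and $f\in L^p(I;W^{1,p}_o(K_2))$ is bounded, then
\[
\int_I\!\int|f|^{p\frac{N+m}N}dxdt\le\gm\int_I\!\int|Df|^pdxdt\,\Big(\sup_I\int|f|^mdx\Big)^{\frac pN}.
\]
\item[(P)] If $f\in W^{1,p}(K_{\frac74})$ vanishes on a set of measure at least $a>0$, then $\|f\|_p\le\gm(a)\|Df\|_p$.
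\item[(G)] If $Y_j\ge0$ and $Y_{j+1}\le Cb^jY_j^{1+\kappa}$, with $C,b>1$ and $\kappa>0$, then $Y_j\to0$ provided $Y_0\le C^{-1/\kappa}b^{-1/\kappa^2}$.
\end{itemize}

The equation enters the proof only through the next lemma.

\begin{lemma}\label{Lm:energy}
Let $0<l\le L$, let $\phi\in C^1[0,l]$ satisfy $\phi'<0$ and $\phi(l)=0$, and set $\Phi(s)=\int_0^s\phi$. For every cutoff function $\z$ and $-4\le t_1<t_2\le0$,
\begin{align*}
&\int\Phi(v_l(x,t_1))\z^pdx+\frac{C_o}2\int_{t_1}^{t_2}\!\!\int|\phi'(v_l)||Dv_l|^p\z^pdxdt\\
&\qquad\le\int\Phi(v_l(x,t_2))\z^pdx+\gm\int_{t_1}^{t_2}\!\!\int\frac{\phi(v_l)^p}{|\phi'(v_l)|^{p-1}}|D\z|^pdxdt.
\end{align*}
\end{lemma}
\begin{proof}
By continuity we may take $t_2<0$. Extend $\phi$ by zero to $[l,\infty)$, and let $[\,\cdot\,]_h$ denote the Steklov average over $(t,t+h)$. If $C$ is the Lipschitz constant of $\phi$, Jensen's inequality gives
\[
0\le\phi([w]_h)\z^p\le C(L-[w]_h)_+\z\le C\big[(L-w)_+\z\big]_h.
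\]
By \eqref{Eq:bc}, the bounded function $\phi([w]_h)\z^p$ is therefore in $W^{1,p}_o(\Om)$, and we may use it to test $\partial_t[w]_h=\dvg[\mathbf a]_h$. As $h\to0$, $[\mathbf a]_h$ converges strongly in $L^{\frac p{p-1}}$ and the gradient of the test function converges weakly in $L^p$. Since $\Phi(v_l)$ is constant outside $\Om$, we obtain
\begin{align*}
\int\Phi(v_l)\z^pdx\Big|_{t_1}^{t_2}&=-\int_{t_1}^{t_2}\!\!\int_\Om\mathbf a\cdot D(\phi(v_l)\z^p)\,dxdt\\
&\ge\int_{t_1}^{t_2}\!\!\int\Big[C_o|\phi'(v_l)||Dv_l|^p\z^p-pC_1\phi(v_l)|Dv_l|^{p-1}\z^{p-1}|D\z|\Big]dxdt.
\end{align*}
Young's inequality finishes the proof.
\end{proof}

\section{From Capacity to Measure}\label{S:meas}
Set $\sigma=(3-p)(p-1)=1-(2-p)^2$ and $q=p/(1-\sigma)$. Then
\[
p-1<\sigma<1,\qquad q-p=q\sigma.
\]
We first show that the mass of a truncation at one time controls its mass and its energy at earlier times.

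\begin{lemma}\label{Lm:trunc}
Let $l>0$, $\tau\in(-4,0]$, let $\z$ be a cutoff function, and $f=v_l\z^q$. Then
\[
\sup_{-4\le t\le\tau}\int f(x,t)\,dx+\frac1l\int_{-4}^\tau\!\int|Df|^pdxdt\le\gm\int f(x,\tau)\,dx+\gm\big(1+\|D\z\|_\infty^q\big).
\]
\end{lemma}
\begin{proof}
Since $v_l=v_L$ for $l>L$, we may assume $l\le L$. Choose
\[
\phi(s)=\Big(1-\frac sl\Big)\big(1+(1+s)^{p-2}\big).
\]
On $[0,l]$ we have $1-\frac sl\le\phi\le2(1-\frac sl)$ and $-\phi'\ge\frac1l+(2-p)(1-\frac sl)(1+s)^{p-3}$. Hence
\[
\frac s2\le\Phi(s)\le2s,\qquad|\phi'|\ge\frac1l,\qquad\frac{\phi^p}{|\phi'|^{p-1}}\le\gm(1+s)^\sigma.
\]
Apply Lemma~\ref{Lm:energy} on $[t,\tau]$ with the cutoff function $\z^{q/p}$. Because $v_l^p/l\le v_l^{p-1}\le(1+v_l)^\sigma$, we also have
\[
\frac1l|Df|^p\le\frac2l|Dv_l|^p\z^q+\gm(1+v_l)^\sigma\z^{q-p}|D\z|^p.
\]
Moreover $(1+v_l)^\sigma\z^{q-p}\le(1+f)^\sigma$. Altogether,
\[
\int f(x,t)\,dx+\frac1l\int_t^\tau\!\!\int|Df|^pdxdt\le\gm\int f(x,\tau)\,dx+\gm\int_{-4}^\tau\!\int(1+f)^\sigma|D\z|^pdxdt.
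\]
By Young's inequality, $\gm(1+f)^\sigma|D\z|^p\le\frac1{16}(1+f)+\gm'|D\z|^q$. The last term is thus at most $\frac14\sup_{[-4,\tau]}\int f\,dx+\gm(1+\|D\z\|_\infty^q)$. Taking the supremum over $t$ and absorbing it on the left, we conclude.
\end{proof}

The restriction $p>\frac{2N}{N+1}$ is used only in the following lemma.

\begin{lemma}\label{Lm:meas}
There are $\Gamma,l_o>1$, depending only on the data, such that $L^{p-1}\dl_*\ge\Gamma$ implies
\begin{equation}\label{Eq:meas}
\big|[v(\cdot,\tau)>1]\cap K_{\frac74}\big|\ge\frac1{l_o}\qquad\text{for every }\tau\in[-1,0].
\end{equation}
\end{lemma}
\begin{proof}
Suppose that \eqref{Eq:meas} fails at some $\tau$. We show that $L^{p-1}\dl_*\le\gm$ if $l_o$ is large enough. With $B>1$ to be chosen, set for $j\ge0$
\[
l_j=B^jl_o,\qquad r_j=\tfrac54+2^{-j-2},\qquad\tau_j=-2+2^{-j},
\]
\[
P_j=K_{r_j}\times(-4,\tau_j),\qquad X_j=\iint_{P_j}v_{l_j}\,dxdt.
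\]
The failure of \eqref{Eq:meas} gives $\int_{K_{7/4}}v_{l_o}(x,\tau)\,dx\le4^N+1$. By Lemma~\ref{Lm:trunc}, with $\z$ between $K_{\frac32}$ and $K_{\frac74}$, we get $X_0\le M$. Here $M$ depends only on the data, and {\it not on $l_o$ or $B$}.

We claim that $X_j\le M+1-2^{-j}$ for all $j$. Assume this for some $j$. Then there is $s\in(\tau_{j+1},\tau_j)$ with
\[
\int_{K_{r_j}}v_{l_j}(x,s)\,dx\le2^{j+1}(M+1).
\]
Take $\z$ between $K_{r_{j+1}}$ and $K_{r_j}$, and $f=v_{l_j}\z^q$. Lemma~\ref{Lm:trunc} yields
\[
\sup_{-4\le t\le s}\int f\,dx+\frac1{l_j}\int_{-4}^s\!\int|Df|^pdxdt\le\gm2^{qj}.
\]
Since $f=l_j$ on $[v>l_j]\cap P_{j+1}$, (S) with $m=1$ gives
\[
l_j^{\,p\frac{N+1}N}\big|[v>l_j]\cap P_{j+1}\big|\le\gm\,b^jl_j,\qquad b=2^{q(1+\frac pN)}.
\]
Now $v_{l_{j+1}}\le v_{l_j}+Bl_j\chi_{[v>l_j]}$ and $P_{j+1}\subset P_j$. Therefore
\[
X_{j+1}\le X_j+\gm B\,b^jl_j^{-\kappa},\qquad\kappa=p\,\frac{N+1}N-2>0.
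\]
Fix $B$ by $B^\kappa=2b$, and then $l_o>1$ so that $\gm Bl_o^{-\kappa}\le\frac12$. Then $X_{j+1}\le X_j+2^{-j-1}$, and the claim follows.

Letting $j\to\infty$, we find that the integral of $v$ over $K_{\frac54}\times(-4,-2)$ is at most $M+1$. Hence $\int_{K_{5/4}}v(x,s)\,dx\le M+1$ for some $s\in(-3,-2)$. Apply Lemma~\ref{Lm:trunc} once more, with $l=L$ and $\z$ between $K_1$ and $K_{\frac54}$:
\begin{equation}\label{Eq:up}
\int_{-4}^{-3}\!\!\int|D(v\z^q)|^pdxdt\le\gm L.
\end{equation}
By \eqref{Eq:bc}, for a.e.\ $t$ the function $(1-v/L)\z^q$ is a limit in $W^{1,p}$ of functions $\varphi_i\in C_o^\infty(\Om\cap K_{\frac32})$. The functions $\z^q-\varphi_i$ equal $1$ on $\overline{K_1}\setminus\Om$ and converge to $v\z^q/L$. Thus
\[
L^p\capp(K_1\setminus\Om,K_{\frac32})\le\int|D(v\z^q)|^pdx\quad\text{for a.e. }t.
\]
Together with \eqref{Eq:up}, this gives $L^{p-1}\dl_*\le\gm$. Any $\Gamma>\max\{\gm,1\}$ will do.
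\end{proof}

\section{From Measure to a Pointwise Bound}\label{S:point}
\begin{lemma}\label{Lm:DG}
There is $\nu\in(0,1)$, depending only on the data, such that if $0<l\le1$ and
\[
\big|[v<l]\cap\big(K_{\frac74}\times(-l^{2-p},0)\big)\big|\le\nu\,l^{2-p},
\]
then $v(\cdot,0)\ge\frac12l$ a.e.\ in $K_1$.
\end{lemma}
\begin{proof}
Replacing $w$ by $w(x,l^{2-p}t)/l$ and $L$ by $L/l$, we may assume $l=1$. Set
\[
k_j=\tfrac12+2^{-j-1},\qquad r_j=1+2^{-j-1},\qquad Y_j=\big|[v<k_j]\cap\big(K_{r_j}\times(-k_j,0)\big)\big|.
\]
Pick $t_1\in(-k_j,-k_{j+1})$ with $|[v(\cdot,t_1)<k_j]\cap K_{r_j}|\le2^{j+2}Y_j$. Use Lemma~\ref{Lm:energy} at the level $k_j$, with $\phi(s)=k_j-s$ and $\z$ between $K_{r_{j+1}}$ and $K_{r_j}$. Here $2\Phi(v_{k_j})=k_j^2-(k_j-v)_+^2$ and $\z^2\le\z^p$, so $f=(k_j-v)_+\z$ satisfies
\[
\sup_{t_1\le t\le0}\int f^2dx+\int_{t_1}^0\!\int|Df|^pdxdt\le\gm4^jY_j.
\]
On the set measured by $Y_{j+1}$ we have $f\ge2^{-j-2}$. Hence (S) with $m=2$ gives $Y_{j+1}\le\gm b^jY_j^{1+\frac pN}$, with $b=b(p,N)$. Since $Y_0\le\nu$, (G) shows that $Y_j\to0$ if $\nu$ is small. Thus $v\ge\frac12$ a.e.\ in $K_1\times(-\frac12,0)$, and also at $t=0$ by continuity in $L^2$.
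\end{proof}

\begin{proposition}\label{Prop:low}
There is $\eta\in(0,1)$, depending only on the data, such that $L^{p-1}\dl_*\ge\Gamma$ implies $v(\cdot,0)\ge\eta$ a.e.\ in $K_1$.
\end{proposition}
\begin{proof}
We use \eqref{Eq:meas} to find a level to which Lemma~\ref{Lm:DG} applies. Let $\eps=\frac124^{-N}\nu$, and let $n$ be an integer, to be chosen, with $\lm=n^{-\frac1{2-p}}<\frac12$. The constants $\gm$ below do not depend on $n$. For $0\le j\le n$ set
\[
k_j=\eps^{\frac j{2-p}},\qquad t_j=-\frac{\eps^j}n,\qquad z_j=\min\Big\{\frac v{k_j},1\Big\},\qquad y_j=\ln\frac{1+\lm}{z_j+\lm}.
\]
Note that $(\lm k_j)^{2-p}=|t_j|$. On $[0,1]$ define
\[
\psi(s)=(s+\lm)^{1-p}-(1+\lm)^{1-p},\qquad\Psi(s)=\int_0^s\psi.
\]
Then $\Psi$ is increasing, $0\le\Psi\le\frac1{2-p}$, and $\psi^p|\psi'|^{1-p}\le(p-1)^{1-p}$. Take $\z$ between $K_{\frac74}$ and $K_2$, and let
\[
H_j=\int\Psi(z_j(x,t_j))\z^pdx\in[0,\gm].
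\]
For $j<n$, apply Lemma~\ref{Lm:energy} on $[t_j,t_{j+1}]$ with $l=k_j$ and $\phi(s)=\psi(s/k_j)/k_j$. As $k_j^{p-2}=1/(n|t_j|)$, we have
\[
\Phi(v_l)=\Psi(z_j),\qquad|\phi'(v_l)||Dv_l|^p=\frac{p-1}{n|t_j|}|Dy_j|^p,\qquad\frac{\phi^p}{|\phi'|^{p-1}}\le\frac\gm{n|t_j|}.
\]
Since $z_j\le z_{j+1}$, the lemma gives
\[
H_j+\frac1{\gm n|t_j|}\int_{t_j}^{t_{j+1}}\!\!\int_{K_{7/4}}|Dy_j|^pdxdt\le H_{j+1}+\frac\gm n.
\]
Add these $n$ inequalities. The terms $H_j$ telescope, so for at least one $j<n$
\[
\int_{t_j}^{t_{j+1}}\!\!\int_{K_{7/4}}|Dy_j|^pdxdt\le\gm|t_j|.
\]
The function $y_j$ vanishes on $[v>1]$. By \eqref{Eq:meas} and (P), the same bound holds for the integral of $y_j^p$. On $[v<\lm k_j]$ we have $y_j\ge\ln\frac1{2\lm}$, and the remaining interval $(t_{j+1},0)$ has length $\eps|t_j|$. Consequently
\[
\big|[v<\lm k_j]\cap\big(K_{\frac74}\times(t_j,0)\big)\big|\le\Big(\frac\gm{(\ln\frac1{2\lm})^p}+\frac\nu2\Big)|t_j|.
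\]
Fix $n$, in terms of the data, so large that the bracket is at most $\nu$. Lemma~\ref{Lm:DG} with $l=\lm k_j$ then gives $v(\cdot,0)\ge\frac12\lm k_j\ge\frac12\lm k_n=:\eta$ a.e.\ in $K_1$.
\end{proof}

\section{The Proof of Theorem~\ref{Thm:main}}\label{S:final}
\subsection{Preliminaries}
Write $Q_s=Q_s(\om)$. Let $k\ge\sup_{Q_{2r}\cap S_T}g$, set
\[
\mu(s)=\sup_{Q_s\cap E_T}(u-k)_+,\qquad0<s\le2r,
\]
and assume $\mu(2r)\le\om$.

Let $\z\ge0$ be Lipschitz with compact support in $K_{2r}(x_o)$, and let $\eps>0$. For a.e.\ $t$ in the time interval of $Q_{2r}$, the function $(g-k-\eps)_+\z$ has compact support in $E$, by the continuity of $g$. Hence the right-hand side of
\[
0\le(u-k-\eps)_+\z\le(u-g)_+\z+(g-k-\eps)_+\z
\]
is in $W^{1,p}_o(E)$, and so is the middle term. Letting $\eps\to0$, we get
\begin{equation}\label{Eq:trace}
(u(\cdot,t)-k)_+\z\in W^{1,p}_o(E).
\end{equation}

\subsection{The Decay at One Scale}
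Let $\Gamma$ and $\eta$ be the constants of Proposition~\ref{Prop:low} for the structure constants $\frac c8C_o$, $\frac c8C_1$, and put $\gm_o=\eta\,\Gamma^{-\frac1{p-1}}$. We claim that
\begin{equation}\label{Eq:step}
\mu(s)\le\big(1-\gm_o[\dl(s)]^{\frac1{p-1}}\big)\mu(2s)\qquad\text{for all }0<s\le r.
\end{equation}
We may assume that $\dl(s)$ and $\mu=\mu(2s)$ are positive. Set
\[
L=\Big(\frac\Gamma{\dl(s)}\Big)^{\frac1{p-1}},\qquad\theta=\frac c8\Big(\frac\mu L\Big)^{2-p}s^p.
\]
Let $t_*$ be any interior point of the time interval of $Q_s$. Since $4\theta\le\frac c2\om^{2-p}s^p$ and $2^p>2$, the cylinder $K_{2s}(x_o)\times[t_*-4\theta,t_*]$ lies in $Q_{2s}$. On $\Om\times[-4,0]$, where $\Om=K_2\cap s^{-1}(E-x_o)$, define
\[
w(x,t)=L\Big(1-\frac{u(x_o+sx,\,t_*+\theta t)-k}\mu\Big)\ge0.
\]
Then $w_t=\dvg\mathbf a$ with $\mathbf a=-\frac{L\theta}{\mu s}\mathbf A$, and $Dw=-\frac{Ls}\mu Du$. By \eqref{Eq:str} and the choice of $\theta$,
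\[
\mathbf a\cdot Dw\ge\tfrac c8C_o|Dw|^p,\qquad|\mathbf a|\le\tfrac c8C_1|Dw|^{p-1}.
\]
Condition \eqref{Eq:bc} follows from \eqref{Eq:trace}, and $\dl_*=\dl(s)$. Proposition~\ref{Prop:low} gives $w(\cdot,0)\ge\eta$ in $K_1\cap\Om$, that is,
\[
u(\cdot,t_*)-k\le\Big(1-\frac\eta L\Big)\mu\quad\text{a.e. in }K_s(x_o)\cap E.
\]
As $t_*$ is arbitrary, \eqref{Eq:step} is proved.

\subsection{The Proof Concluded}
Let $0<\rho\le r$ and suppose $\mu(\rho)>0$. Take logarithms in \eqref{Eq:step} and integrate against $ds/s$ over $(\rho,r)$. Since $\mu$ is non-decreasing,
\[
\gm_oW(\rho,r)\le\int_r^{2r}\ln\mu(s)\frac{ds}s-\int_\rho^{2\rho}\ln\mu(s)\frac{ds}s\le\ln2\,\ln\frac{\mu(2r)}{\mu(\rho)}.
\]
Therefore, whether or not $\mu(\rho)>0$,
\begin{equation}\label{Eq:one}
\sup_{Q_\rho\cap E_T}(u-k)_+\le e^{-\gm_oW(\rho,r)}\sup_{Q_{2r}\cap E_T}(u-k)_+.
\end{equation}
Now let $\mu^+$ and $\mu^-$ be the supremum and the infimum of $u$ on $Q_{2r}\cap E_T$. Let $k^+$ and $k^-$ be the points of $[\mu^-,\mu^+]$ nearest to the supremum and to the infimum of $g$ on $Q_{2r}\cap S_T$, respectively. Then
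\[
0\le k^+-k^-\le\osc_{Q_{2r}\cap S_T}g.
\]
If $k^+=\mu^+$, then \eqref{Eq:one} is trivial for $k=k^+$. Otherwise $k^+\ge\sup_{Q_{2r}\cap S_T}g$ and $\mu^+-k^+\le\om$, so \eqref{Eq:one} applies. The same reasoning holds for $-u$, which solves a problem of the same type. Hence, a.e.\ in $Q_\rho\cap E_T$,
\[
k^--(k^--\mu^-)e^{-\gm_oW(\rho,r)}\le u\le k^++(\mu^+-k^+)e^{-\gm_oW(\rho,r)}.
\]
Since $(\mu^+-k^+)+(k^--\mu^-)\le\om$, this proves \eqref{Eq:main}.\qed

\subsection{The Proof of Corollary~\ref{Cor:GLL}}
Write $W=W(\rho^\alpha,1)$. From $\dl\le1$ we get $W(a,1)\le\ln\frac1a$ for $0<a\le1$. In particular $r\ge\rho^{\alpha\beta}\ge\rho$. Also, for any $r'\in[\rho,r]$,
\begin{equation}\label{Eq:W}
W(\rho,r')\ge W-\ln\frac1{r'}=(1-\beta)W-\ln\frac r{r'}\ge\frac12W-\ln\frac r{r'}.
\end{equation}
If $\tilde Q_o(\rho)\subset Q_{R_o}$, then $Q_{2r}(\om_o)\subset\tilde Q_o(\rho)\subset Q_{R_o}$. Theorem~\ref{Thm:main} with $\om=\om_o$ and \eqref{Eq:W} with $r'=r$ give \eqref{Eq:GLL}.

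Let now $\om_o\le1$. The inclusion is clear when $2r\le R_o$. If $2r>R_o$, put $r'=\frac12R_o$, so that $Q_{2r'}(\om_o)\subset Q_{R_o}\cap\tilde Q_o(\rho)$. For $\rho\le r'$, use Theorem~\ref{Thm:main} with $r'$ in place of $r$, together with \eqref{Eq:W}. For $\rho>r'$ we have $W\le\ln\frac1{r'}$, whence $\frac12W\le\ln\frac r{r'}$. The asserted bound is then at least $\om_o$, and holds trivially.\qed

\begin{remark}
A bounded solution attains the value $g(x_o,t_o)$ at a Wiener point. Indeed, fix $\om$ large, take $k=\sup_{Q_{2r}\cap S_T}g$ in \eqref{Eq:one}, let first $\rho\to0$ and then $r\to0$, and repeat for $-u$. Moreover, the proof of \eqref{Eq:step} uses only times before $t_*$, so Theorem~\ref{Thm:main} also holds with all cylinders cut off at $t=t_o$. For the estimate of \cite{GLL}, this was observed in \cite{GL}.
\end{remark}

\end{document}
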